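\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\mychar}{char}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Weyl{\mathcal{W}}
\newcommand\Qf[1]{\langle #1\rangle}
\newcommand\Pf[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Algebras representing cohomological invariants]{Algebras Representing the Cohomological Invariants of Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic not $2$, the invariant $e_n$ of $d$-dimensional quadratic forms can be represented by finite dimensional algebras, as $e_2$ is by the Clifford algebra, if and only if $n\le 2$ or $d<2^{n+1}$. In characteristic zero we solve the same problem for sums of symbols modulo any prime.
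\end{abstract}

\maketitle

\section{Introduction}

The first two cohomological invariants of a quadratic form are carried by algebras, namely the discriminant extension and the Clifford algebra. This paper decides when the same is true of the higher invariants.

Fix a field $k$ of characteristic not $2$. For $F\supseteq k$, let $I^nF$ be the $n$th power of the fundamental ideal of the Witt ring $W(F)$. The invariant $e_n\colon I^nF\to H^n(F,\Z/2)$ has kernel $I^{n+1}F$ \cite{OVV}. By an algebra we mean a finite dimensional vector space with finitely many multilinear operations, subject to no identities. We say that an $F$-algebra $A$ {\bf represents} a cohomology class $\alpha$ over $F$ if there is a $k$-algebra $A_0$ such that
$$A\otimes_F L\cong A_0\otimes_k L \iff \alpha_L=0$$
for every field $L\supseteq F$. When the isomorphism holds we say that $L$ splits $A$.

This is a weak requirement, since $A$ and $A_0$ may be chosen separately for each class. It is met by any construction $\varphi\mapsto A(\varphi)$ which commutes with scalar extension and for which $A(\varphi)$ and $e_n(\varphi)$ determine each other: take $A_0$ to be the algebra of the hyperbolic form.

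Octonion algebras represent $e_3$ in dimension $8$, so it is natural to look for such constructions among nonassociative algebras. Musgrave \cite{Mu} defined the alternative Clifford algebra, and Chapman and Vishne \cite{CV} studied it with the higher invariants in view. For ternary forms they found an octonion ring with center $F[\lambda]$. Chapman \cite{Ch} has since described this algebra for nondegenerate forms of every larger dimension, and from dimension $8$ on it is associative. This leaves open whether another kind of algebra can do better. We answer the question for all kinds at once.

\begin{thm}\label{Main}
Let $n\ge1$ and let $d>0$ be even. The class $e_n(\varphi)$ is represented by an algebra, for every $F\supseteq k$ and every $d$-dimensional form $\varphi\in I^nF$, if and only if $n\le 2$ or $d<2^{n+1}$.
\end{thm}

For $d<2^{n+1}$ the form itself represents its invariant. Beyond the Clifford algebra, then, no algebra works in a larger range of dimensions than the form does. In particular the Arason invariant $e_3$ is not represented in dimension $16$. An explicit form is given in \eqref{form}.

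The method also shows that the known ways of representing sums of symbols already cover every possible case.

\begin{thm}\label{Symbols}
Let $k$ be algebraically closed of characteristic zero, let $p$ be a prime, and let $n,r\ge1$. Every sum of $r$ symbols in $H^n(F,\Z/p)$, over every $F\supseteq k$, is represented by an algebra if and only if one of the following holds:
\begin{enumerate}
\item $n\le2$ (Kummer extensions and central simple algebras);
\item $p=2$ and $r\le2$ (differences of Pfister forms);
\item $n=3$, $r=1$ and $p=3$ or $5$ (Albert algebras and Lie algebras of type $E_8$).
\end{enumerate}
\end{thm}

Both theorems rest on the test classes of Section~\ref{sec:test}. If an algebra represents a test class, then a single simple group accounts for the whole class. A parity argument excludes the spin groups, and a count in the Weyl group excludes the exceptional groups (Sections~\ref{sec:main} and~\ref{sec:odd}). In Section~\ref{sec:center} we show that, in characteristic zero, the negative part of Theorem~\ref{Main} persists for algebras over finite extensions of $F$ with one central variable adjoined. This covers constructions of the type found in \cite{CV}.

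Testing torsors on finite abelian subgroups, through fixed points or Laurent series fields, is a method of Reichstein and Youssin \cite{RY} and of Gille and Pianzola \cite{GP}; see also \cite{ORS}. For forms over Laurent series fields viewed as Boolean functions, see \cite{HOR}. Our parity argument is in the spirit of the triquadratic counterexamples of \cite{STW}. For $p>5$, Theorem~\ref{Symbols} reflects the classical list of torsion primes \cite{St}.

\section{Background}\label{sec:back}

To prove that a class is not represented we may enlarge $k$. From now on $k$ is algebraically closed, and algebraic groups are smooth, linear and defined over $k$.

\subsection{Twisted forms}

Let $L\supseteq k$ be a perfect field, with absolute Galois group $\Gal(L)$. The twisted forms of a $k$-algebra $A_0$ over $L$ are classified by $H^1(L,H)$, where $H$ is the reduced automorphism group of $A_0$. The set $H^1(L,H)$ is trivial if $H$ is connected solvable, $\SL_N$ or $\Sp_N$. A class in $H^1(L,\Spin_N)$ defines a quadratic form $q$, and the class is trivial if and only if $q-N\Qf{1}=0$ in $W(L)$. See \cite[Chapter~VII]{KMRT}.

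\begin{rem}\label{finite}
If $H$ is connected reductive, then $H^1(L,S)\to H^1(L,H)$ is onto for some finite $k$-subgroup $S$ \cite[Theorem~1.1]{CGR}. So every class is given by a continuous homomorphism $\Gal(L)\to H(k)$ with finite image.
\end{rem}

\subsection{Toral subgroups}

Let $H$ be connected reductive, with Weyl group $\Weyl$. A subgroup is {\bf toral} if it lies in a torus. We use two facts from \cite[10.6 and~11.12]{Bo}. In a connected solvable group, a subgroup consisting of semisimple elements is toral and has connected centralizer. In any connected group, the centralizer of a torus is connected.

\begin{rem}\label{toral}
Let $S$ be a finite subgroup of a maximal torus $T$, and put $C=C_H(S)$.
\begin{enumerate}
\item Every maximal torus of $C^\circ$ contains $S$. Hence $S$ and a semisimple element $z\in C$ generate a toral subgroup if and only if $z\in C^\circ$.
\item Fix a Borel subgroup of $C^\circ$ containing $T$. Each component of $C$ has an element, unique modulo $T$, which normalizes both $T$ and this Borel subgroup. This embeds $C/C^\circ$ in $\Weyl$.
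\item Decomposing the natural representation under $S$ shows that $C$ is connected for $H=\SL_N,\Sp_N$, and that $C/C^\circ$ is a $2$-group for $H=\Spin_N$.
\end{enumerate}
\end{rem}

\begin{rem}\label{E8}
A simply connected group $H$ of type $E_6$ or $E_7$ is the derived group of the centralizer of a torus $T'\subset E_8$. If $S\subset H$ is toral in $E_8$, then it is toral in $H$. Indeed, a maximal torus of $C_{E_8}(S)^\circ$ through $T'$ contains $S$ and meets $H$ in a torus.
\end{rem}

\subsection{Elements of prime order in the Weyl group}

Let $H$ be simple, and let $X$ be the cocharacter lattice of $T$. Let $w\in\Weyl$ have prime order $p\ne\mychar k$. Denote by $X_w\subseteq X$ the sublattice orthogonal to the fixed vectors of $w$, and write its rank as $(p-1)j(w)$. Then $1-w$ has determinant $p^{j(w)}$ on $X_w$. The number of components of $T^w=\ker(1-w)$ is the order of the torsion of $X/(1-w)X$. We write it as
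$$p^{b(w)}=[X_w:(1-w)X],\qquad\mbox{so that}\quad b(w)\le j(w).$$

\begin{prop}\label{lattice}
Let $H=E_8$.
\begin{enumerate}
\item If $p=2$, then $b(w)=0$ when $j(w)\le3$, and $b(w)\le2$ when $j(w)\le5$.
\item If $p=3$, then $b(w)<j(w)$ unless $j(w)=4$.
\end{enumerate}
\end{prop}
\begin{proof}
As $X$ is unimodular, it projects orthogonally onto the dual lattice $X_w^*$. So $(1-w)X=(1-w)X_w^*$, and $p^{b(w)}=p^{j(w)}/\det X_w$. Part (2) follows, since there is no positive definite even unimodular lattice of rank $2$, $4$ or $6$.

An involution is conjugate to the longest element of a standard parabolic subgroup which acts as $-1$ on the span of its roots \cite{Ri}. For $j=j(w)\le5$ the lattice $X_w$ is therefore $A_1^j$ or $D_4\oplus A_1^{j-4}$, of determinant $2^j$ or $2^{j-2}$. This proves~(1).
\end{proof}

\section{Test classes}\label{sec:test}

Fix a prime $p\ne\mychar k$ and an integer $n\ge3$. Let $F$ be a maximal algebraic extension of degree prime to $p$ of the field
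$$k(\tau)((a_1))\cdots((a_m)).$$
It is perfect and henselian, and $\Gamma=\Gal(F)$ is a pro-$p$ group. Its residue field $K$ is algebraic over $k(\tau)$, and so has cohomological dimension at most $1$. Choosing compatible $p$-power roots of the $a_i$ gives
$$\Gamma=\Delta\times\Pi,$$
where $\Delta\cong\Z_p^m$ is the inertia group and $\Pi\cong\Gal(K)$ fixes the chosen roots. For a closed subgroup $\Lambda\subseteq\Delta$ and $g\in\Pi$, let $F_{\Lambda,g}$ be the field fixed by $\Lambda$ and $g$.

For a torsion abelian group $Z$ with trivial action and $i\ge1$, we have
\begin{equation}\label{kunneth}
H^i(F,Z)=H^i(\Delta,Z)\oplus\Hom(\Pi,H^{i-1}(\Delta,Z)),
\end{equation}
where $H^i(\Delta,Z)$ is the group of continuous alternating multilinear maps $\Delta^i\to Z$. The decomposition is compatible with restriction to the fields $F_{\Lambda,g}$.

\begin{rem}\label{detect}
By \eqref{kunneth}, a class in $H^i(F,Z)$ is zero if it vanishes over $F_{\Delta,1}$ and over every $F_{\Lambda,g}$ with $\Lambda$ generated by $i-1$ elements.
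\end{rem}

Let $\omega_1,\dots,\omega_r\in H^{n-1}(\Delta,\Z/p)$ be linearly independent, with span $B$. Put $c_s=\tau-\gamma_s$ for distinct $\gamma_s\in k$. These elements are independent modulo $p$th powers in $K$, and we regard them as characters of $\Pi$. The associated {\bf test class} is
$$\alpha=\sum_{s=1}^r(c_s)\cup\omega_s\in H^n(F,\Z/p).$$
In \eqref{kunneth} it corresponds to the surjection $\Pi\to B$ given by $g\mapsto\omega^g=\sum c_s(g)\omega_s$. Therefore
\begin{equation}\label{split}
\alpha\mbox{ vanishes over }F_{\Lambda,g}\iff \omega^g|_\Lambda=0.
\end{equation}
Call $\xi\in H^1(F,H)$ {\bf subordinate} if it is trivial over all the fields $F_{\Lambda,g}$ which split~$\alpha$. These include $F_{\Delta,1}$, and every $F_{\Lambda,g}$ with $\Lambda$ generated by $n-2$ elements.

\begin{prop}\label{reduce}
Let $H$ be any algebraic group, and let $\xi\in H^1(F,H)$ be subordinate. There are finitely many simple simply connected groups $H_i$ and subordinate classes $\xi_i\in H^1(F,H_i)$ such that, over any perfect $L\supseteq F$, the class $\xi$ is trivial if and only if all the $\xi_i$ are.
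\end{prop}
\begin{proof}
The image of $\xi$ in $H^1(F,H/H^\circ)$ is given by a homomorphism which kills $\Delta$ and every $g\in\Pi$. So $\xi$ comes from $H^\circ$. The map $H^1(L,H^\circ)\to H^1(L,H)$ has trivial kernel, because $H(k)$ meets every component. Passing to the quotient by the unipotent radical also has trivial kernel on $H^1$. We may thus assume that $H$ is connected reductive.

Take a central isogeny $\tilde H=T_0\times\prod H_i\to H$, with $T_0$ a torus, and let $Z$ be its kernel on geometric points. The obstruction to lifting $\xi$ lies in $H^2(F,Z)$. It vanishes by Remark~\ref{detect}, since $n-2\ge1$. Finally, $H^1(L,\tilde H)\to H^1(L,H)$ has trivial kernel because $Z$ lies in a torus of $\tilde H$. Let the $\xi_i$ be the components of a lift of $\xi$.
\end{proof}

The next statement is a version of the fixed point argument of \cite{RY} which keeps track of the residue field.

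\begin{prop}\label{residue}
Let $L\supseteq k$ be a perfect field with a henselian valuation trivial on~$k$, and with residue field $\ell$. Assume $\Gal(L)=\Lambda\times\Gal(\ell)$, where $\Lambda$ is the inertia group. Let $H$ be connected reductive, and let $\rho\colon\Gal(L)\to H(k)$ be a continuous homomorphism whose image has finite order invertible in $k$.

If the class of $\rho$ is trivial, then $S=\rho(\Lambda)$ is toral, and $\rho|_{\Gal(\ell)}$ has trivial class in $H^1(\ell,C_H(S))$.
\end{prop}
\begin{proof}
Write $\rho(\sigma)=z\,\sigma(z)^{-1}$ with $z\in H(\bar L)$. Let $\mathcal B$ be the variety of Borel subgroups of $H$. Translating a $k$-point of $\mathcal B$ by $z$ gives a solution of
$$\rho(\sigma)\sigma(y)=y\qquad(\sigma\in\Gal(L))$$
in $\mathcal B(\bar L)$. Since $\mathcal B$ is projective, it reduces to a solution $y\in\mathcal B(\bar\ell)$. The group $\Lambda$ acts trivially on $\bar\ell$, so $S$ lies in the Borel subgroup $y$, and hence in one of its maximal tori $T'$.

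Put $C=C_H(S)$, and let $T$ be a maximal torus of $C^\circ$ defined over $k$. Choose $c\in C^\circ(\bar\ell)$ with $c^{-1}T'c=T$. Then $S\subset T$. The Borel subgroup $y_0=c^{-1}y$ contains $T$, so it is defined over $k$. The cocycle $c^{-1}\rho(\sigma)\sigma(c)$ of $\Gal(\ell)$ fixes $y_0$. Its values therefore lie in the centralizer of $S$ in $y_0$, which is connected and solvable.
\end{proof}

\begin{cor}\label{criterion}
Let $H$ be connected reductive, and let $\rho\colon\Gamma\to H(k)$ be a continuous homomorphism with finite image. Its class is trivial over $F_{\Lambda,g}$ if and only if $\rho(\Lambda)$ and $\rho(g)$ generate a toral subgroup.
\end{cor}
\begin{proof}
If the class is trivial, Proposition~\ref{residue} shows that $S=\rho(\Lambda)$ is toral and that $\rho(g)\in C_H(S)^\circ$. Now apply Remark~\ref{toral}(1). The converse is Hilbert's Theorem~90.
\end{proof}

For the rest of the section, $H$ is simple and simply connected, and $\rho$ is a homomorphism as in Remark~\ref{finite} whose class is subordinate. For a tuple $u=(g,h_1,\dots,h_{n-1})\in\Pi\times\Delta^{n-1}$ put
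$$\alpha(u)=\omega^g(h_1,\dots,h_{n-1}).$$
This is a homomorphism to $\Z/p$ in each entry. Call $u$ toral if the images of its entries under $\rho$ generate a toral subgroup. By \eqref{split} and Corollary~\ref{criterion}, every tuple with $\alpha(u)=0$ is toral. We say that $\rho$ {\bf detects} $\alpha$ if there are no other toral tuples.

\begin{prop}\label{dichotomy}
Either every tuple is toral, or $\rho$ detects $\alpha$.
\end{prop}
\begin{proof}
Fix all entries but one. Their images generate a toral subgroup $S$, as one sees by placing the identity in the free entry. By Remark~\ref{toral}(1), the values of the free entry which give a toral tuple form a subgroup, namely the preimage of $C_H(S)^\circ$. It contains the kernel of the homomorphism $\alpha$, so it is either this kernel or the whole group. Hence two tuples in the support of $\alpha$ which differ in a single entry are both toral or both nontoral.

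Suppose the support contains a toral tuple $u$ and a nontoral tuple $v$. Choose them to differ in as few positions as possible, say $i_1,\dots,i_l$. By minimality, $\alpha$ vanishes on every tuple other than $u,v$ whose $i$th entry is $u_i$ or $v_i$ for each $i$.

Now move from $u$ to $v$ one entry at a time. First replace $u_i$ by the product $u_iv_i$ for $i=i_1,\dots,i_{l-1}$. Then replace $u_{i_l}$ by $v_{i_l}$. Finally replace each product by $v_i$. By multilinearity, $\alpha$ equals $\alpha(u)$ during the first stage and $\alpha(v)$ afterwards. The path stays in the support, so $v$ is toral, a contradiction.
\end{proof}

Define the {\bf rank} of $\omega\in B$ by letting $p^{\rk\omega}$ be the index in $\Delta$ of the radical $\{h:\omega(h,\Delta,\dots,\Delta)=0\}$.

\begin{prop}\label{weyl}
Suppose $\rho$ detects $\alpha$. Then $H$ is exceptional, or else $p=2$ and $H$ is a spin group. Moreover, there is an embedding of groups $B\to\Weyl$, $\omega\mapsto w_\omega$, such that
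$$\rk\omega\le b(w_\omega)\qquad\mbox{for all }\omega\ne0.$$
\end{prop}
\begin{proof}
By Corollary~\ref{criterion}, $\rho(\Delta)$ lies in a maximal torus $T$. Its centralizer $C$ contains $\rho(\Pi)$. If $\omega^g=0$, then $\rho(g)\in C^\circ$ by the same corollary. Conversely, if $\rho(g)\in C^\circ$, then all tuples beginning with $g$ are toral, so $\omega^g=0$. Thus $\rho$ embeds $B$ in $C/C^\circ$. Remark~\ref{toral} now gives the first assertion and the embedding in $\Weyl$.

Let $\omega=\omega^g\neq0$, and represent $w=w_\omega$ by $z\in N_H(T)\cap\rho(g)C^\circ$. Then $\rho(\Delta)\subseteq T^w$, and
\begin{equation}\label{zcrit}
\omega(h_1,\dots,h_{n-1})=0\iff z\in C_H(\rho(h_1),\dots,\rho(h_{n-1}))^\circ.
\end{equation}
It suffices to show that $h_1$ is in the radical of $\omega$ whenever $\rho(h_1)$ lies in $T'=(T^w)^\circ$. Given $h_2,\dots,h_{n-1}$, the group $G=C_H(\rho(h_2),\dots,\rho(h_{n-1}))^\circ$ contains $T$. It also contains $z$, by \eqref{zcrit} with the identity in the first place. So $z$ lies in $C_G(T')$, a connected group which centralizes all of $\rho(h_1),\dots,\rho(h_{n-1})$. By \eqref{zcrit} again, $\omega(h_1,\dots,h_{n-1})=0$.
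\end{proof}

\section{The higher invariants of a quadratic form}\label{sec:main}

We use two families of test classes. For the first, let $p=2$ and $m=n+1$, and index the elements $c_s$ by pairs $i<j$. Consider the form
\begin{equation}\label{form}
\varphi_n=\mathop{\perp}_{\theta\in\{0,1\}^{n+1}}\Big\langle\,\prod_i a_i^{\theta_i}\prod_{i<j}c_{ij}^{\theta_i\theta_j}\Big\rangle,
\end{equation}
of dimension $2^{n+1}$. Since $-1$ is a square and $I^2k(\tau)=0$, the Witt class $\Pf{c}=\Qf{1,c}$ is additive in $c\in k(\tau)^\times$. Therefore
$$\varphi_n=\Pf{a_1,\dots,a_{n+1}}+\sum_{i<j}\Qf{a_ia_j}\Pf{c_{ij}}\prod_{l\ne i,j}\Pf{a_l}$$
in $W(F)$. So $\varphi_n\in I^nF$, and
$$e_n(\varphi_n)=\sum_{i<j}(c_{ij})\cup\omega_{ij},\qquad \omega_{ij}=\bigcup_{l\ne i,j}(a_l).$$
This is a test class with $\dim B=\binom{n+1}{2}\ge6$.

For the second family, $p$ is arbitrary and $m=r(n-1)$. Name the variables $a_{s,i}$, and put
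$$\alpha_{n,r}=\sum_{s=1}^r(c_s)\cup\omega_s,\qquad \omega_s=(a_{s,1})\cup\dots\cup(a_{s,n-1}).$$
As $n-1\ge2$, a combination of the $\omega_s$ with $l$ nonzero coefficients has rank $l(n-1)$.

The negative results for $p=2$ come from the following statement.

\begin{thm}\label{Main+}
Let $p=2$ and $n\ge3$, and let $\alpha$ be $e_n(\varphi_n)$ or $\alpha_{n,3}$. For every algebraic group $H$, every subordinate class in $H^1(F,H)$ is trivial over all the fields $F_{\Lambda,g}$ with $\Lambda$ generated by $n-1$ elements.
\end{thm}
\begin{proof}
By Proposition~\ref{reduce} and Remark~\ref{finite}, we may assume that $H$ is simple and simply connected and that the class is given by a homomorphism $\rho$. By Corollary~\ref{criterion} and Proposition~\ref{dichotomy}, it is enough to show that $\rho$ does not detect $\alpha$. Assume that it does. Proposition~\ref{weyl} leaves two cases.

\medskip
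{\it The exceptional groups.} The group $B$ acts faithfully on $X\otimes\Q$, which is a sum of eigenlines. Either $\dim B\ge6$, or $B$ contains a form of rank $3(n-1)\ge6$. In both cases $H$ has rank at least $6$, and by Remark~\ref{E8} we may assume $H=E_8$. For $\omega\ne0$, the number $j(w_\omega)$ counts the eigenlines, out of eight, on which $\omega$ acts as $-1$. Propositions~\ref{lattice} and~\ref{weyl} give
\begin{equation}\label{weights}
j(w_\omega)\ge4,\qquad\mbox{and}\qquad j(w_\omega)\ge6\ \mbox{ if }\rk\omega>2.
\end{equation}

If $\alpha=e_n(\varphi_n)$, then $\dim B\ge6$, so some $\omega\ne0$ acts trivially on five of the lines. This contradicts \eqref{weights}.

If $\alpha=\alpha_{n,3}$, then four of the seven nonzero elements of $B$ have rank at least~$4$. So $\sum_{\omega\ne0}j(w_\omega)\ge3\cdot4+4\cdot6=36$. But each line contributes at most $4$ to this sum, which is therefore at most $32$.

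\medskip
{\it The spin groups.} There are a direct summand $\Delta'\subseteq\Delta$ with a basis $h_1,\dots,h_{n+1}$, and elements $g_1,g_2,g_3\in\Pi$, such that
$$\omega^{g_s}|_{\Delta'}=\chi_s\cup\chi_4\cup\dots\cup\chi_{n+1}\qquad(s=1,2,3),$$
where $\chi_1,\dots,\chi_{n+1}$ is the dual basis of $\Theta=\Hom(\Delta',\Z/2)$. For $e_n(\varphi_n)$, take $\Delta'=\Delta$ and the forms $\omega_{23},\omega_{13},\omega_{12}$. For $\alpha_{n,3}$, take the forms $\omega_1,\omega_2,\omega_3$ and the subgroup on which the coordinates $(1,i)$, $(2,i)$, $(3,i)$ agree for each $i\ge2$.

Let $\psi=q-N\Qf1$ be the Witt class defined by $\rho$. By Springer's theorem, the fixed field of $\Delta'\times\Pi$ has Witt ring $W(K)[\Theta]$. Over this field write $\psi=\sum_{\theta\in\Theta}\psi_\theta[\theta]$. Since $\psi$ vanishes over $F_{\Delta',1}$, every $\psi_\theta$ lies in $IK$. As $I^2K=0$, the discriminant identifies $IK$ with $\Hom(\Pi,\Z/2)$. So each $g\in\Pi$ defines a function
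$$f_g\colon\Theta\to\Z/2,\qquad f_g(\theta)=\psi_\theta(g),$$
and $f_{gg'}=f_g+f_{g'}$. Apply Springer's theorem to $F_{\Lambda,g}$, for $\Lambda\subseteq\Delta'$. It shows that $\psi$ vanishes over this field exactly when $f_g$ sums to zero on every coset of $\{\theta:\theta|_\Lambda=0\}$.

Taking $\Lambda=\ker\chi$ and using \eqref{split}, we obtain:
\begin{equation}\label{invariance}
\mbox{if $\chi\in\Theta$ divides $\omega^g|_{\Delta'}$, then $f_g$ is invariant under translation by $\chi$.}
\end{equation}
Put $f_s=f_{g_s}$, and let $\{s,i,j\}=\{1,2,3\}$. By \eqref{invariance}, $f_s$ is invariant under $\chi_s,\chi_4,\dots,\chi_{n+1}$. Let $\Lambda$ be generated by $h_s,h_4,\dots,h_{n+1}$. Since $\rho$ detects $\alpha$, the class $\psi$ does not vanish over $F_{\Lambda,g_s}$. So $f_s$ has sum $1$ on some coset of $\{0,\chi_i,\chi_j,\chi_i+\chi_j\}$, and by invariance on every coset.

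Adding constants to the $f_s$ affects neither these sums nor translation invariance, so we may assume $f_s(0)=0$. Then
\begin{equation}\label{odd}
f_s(\chi_1+\chi_2+\chi_3)=f_s(\chi_i+\chi_j)=1+f_s(\chi_i)+f_s(\chi_j).
\end{equation}
By \eqref{invariance} for $g_ig_j$, the function $f_i+f_j$ vanishes at $\chi_i+\chi_j$. This says that $f_i(\chi_j)=f_j(\chi_i)$. Summing \eqref{odd} over $s$, we get
$$(f_1+f_2+f_3)(\chi_1+\chi_2+\chi_3)=1.$$
But this value is $0$, by \eqref{invariance} for $g_1g_2g_3$.
\end{proof}

\begin{cor}\label{notrep}
For $p=2$ and $n\ge3$, no algebra represents $e_n(\varphi_n)$ or $\alpha_{n,3}$.
\end{cor}
\begin{proof}
An algebra representing $\alpha$ is split by $\bar F$, so it is a twisted form of $A_0$, and its class is subordinate. Choose $g$ and $h_1,\dots,h_{n-1}$ with $\omega^g(h_1,\dots,h_{n-1})\ne0$, and let $\Lambda$ be generated by the $h_i$. Then $F_{\Lambda,g}$ splits the algebra but not $\alpha$.
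\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
For $n\ge3$ and $d\ge2^{n+1}$, add hyperbolic planes to $\varphi_n$ and apply Corollary~\ref{notrep}.

The positive cases are classical, and hold over any $k$. For $n=1,2$ use the discriminant extension and the Clifford algebra. If $d<2^{n+1}$, then by the Arason--Pfister Hauptsatz \cite[Section~23]{EKM}, $e_n(\varphi_L)=0$ exactly when $\varphi_L$ is hyperbolic. So $e_n(\varphi)$ is represented by the Jordan algebra $F\oplus V$ of the quadratic space $(V,\varphi)$, which determines the form.
\end{proof}

\section{Symbols modulo an odd prime}\label{sec:odd}

\begin{prop}\label{oddp}
Let $p$ be odd and $n\ge3$. If $\alpha_{n,r}$ is represented by an algebra, then $n=3$, $r=1$ and $p\le5$.
\end{prop}
\begin{proof}
The class of the algebra is subordinate, and it is nontrivial over some $F_{\Lambda,g}$ with $\Lambda$ generated by $n-1$ elements. By Propositions~\ref{reduce}, \ref{dichotomy} and~\ref{weyl}, a homomorphism $\rho$ to an exceptional group $H$ detects $\alpha_{n,r}$. For $\omega=\omega_1+\dots+\omega_r$ we obtain
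$$r(n-1)\le b(w_\omega)\le j(w_\omega)\le\frac{\operatorname{rank}H}{p-1}\le\frac8{p-1}.$$
This settles the case $p\ge5$. Suppose $p=3$ and $(n,r)\ne(3,1)$. Then $r\le2$ and $H$ has rank at least $6$, so we may assume $H=E_8$. By Proposition~\ref{lattice}(2), forms of rank $2$ have $j\ge3$, and forms of larger rank have $j=4$.

If $r=2$, then $n=3$, and the four lines in $B$ are spanned by forms of ranks $2,2,4,4$. Their values of $j$ add up to at least $14$. But $X\otimes\Q$ has at most four nontrivial irreducible summands under $B$, and each contributes $3$ to the sum. This is a contradiction.

Now let $r=1$ and $n\ge4$. Then $w=w_\omega$ has no nonzero fixed vector, and we may identify $T^w$ with $(1-w)^{-1}X/X$, of order $81$. Since $X$ is unimodular, the pairing $\langle x,(1-w)y\rangle\in\Q/\Z$ on this group is nondegenerate (compare \cite{Re}). The subgroup $\rho(\Delta)$ has order at least $3^{\rk\omega}\ge27$. We reach a contradiction by showing that it is totally isotropic.

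Let $x,y\in X\otimes\Q$ represent $\rho(h_1),\rho(h_2)$. On the stabilizer of these two points in $\Weyl$, the map $v\mapsto\langle x,(1-v)y\rangle$ is a homomorphism to $\Q/\Z$. It kills the reflection in any root $\beta$ which is trivial on both points, since $\langle x,\beta\rangle\langle y,\beta\rangle\in\Z$. These reflections generate the Weyl group of $C_H(\rho(h_1),\rho(h_2))^\circ$. That Weyl group contains $w$, by \eqref{zcrit} with the identity in the remaining $n-3\geq 1$ places.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Symbols}]
The conditions are necessary by Corollary~\ref{notrep} and Proposition~\ref{oddp}. Their sufficiency is known, and we recall why. In case (1), use a Kummer extension or a tensor product of symbol algebras. In case (2), the class is the invariant of the difference of the pure parts of two Pfister forms, and this difference has dimension $2^{n+1}-2$.

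In case (3), a symbol $(a,b,c)$ vanishes exactly when $c$ is a reduced norm from the symbol algebra $D=(a,b)$ \cite[Theorem~12.2]{MS}. For $p=3$, this is the condition for the first Tits construction $J(D,c)$ to split \cite[Sections~39--40]{KMRT}.

For $p=5$, use the subgroups $\mu_5^3\subset(\SL_5\times\SL_5)/\mu_5\subset E_8$, where the third factor $\mu_5$ is the center of the middle group. The image of $(a,b,c)$ in $H^1(F,E_8)$ has as Rost invariant a nonzero multiple of the symbol \cite[Section~15]{Ga2}, so it is nontrivial when the symbol is. Twisting by $(a,b,1)$ turns the third factor into the center of $\SL_1(D)$. So if $c$ is a reduced norm, then $(a,b,c)$ and $(a,b,1)$ have the same image. This image is trivial, because two commuting semisimple elements of a simply connected group lie in a torus \cite{St}.
\end{proof}

\section{Algebras with a larger center}\label{sec:center}

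The associative Clifford algebra of a ternary form has a quadratic \'etale center, and the central fractions of its alternative Clifford algebra have center $F(\lambda)$ \cite{CV}. Neither kind of center helps with our classes. In this section $\mychar k=0$, $p=2$, and $\alpha$ is one of the classes in Theorem~\ref{Main+}.

\begin{thm}\label{centers}
Let $E_i/F$ be finite field extensions, and let $A_i$ be a twisted form over $E_i(\lambda)$ of some $k$-algebra. Say that $L\supseteq F$ splits the family $(A_i)$ if each $A_i$ is split by $L'(\lambda)$, for every field factor $L'$ of $L\otimes_FE_i$.

If every splitting field of $\alpha$ splits the family, then so does a field $M$ with $\alpha_M\ne0$.
\end{thm}

\subsection{A field splitting all subordinate classes}

The field $M$ is independent of the family. We build it by Merkurjev's method of adjoining generic points of quadrics \cite[Section~38]{EKM}.

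\begin{prop}\label{fieldM}
There is a field $M\supseteq F$ with $\alpha_M\ne0$ such that:
\begin{enumerate}
\item every composite of $M$ with a proper finite extension of $F$ splits $\alpha$;
\item every subordinate class, for every algebraic group, is trivial over $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\alpha=e_n(\varphi)$. As $\varphi\in I^nF\setminus I^{n+1}F$, the form $\varphi$ has Knebusch degree~$n$ \cite[Section~4]{OVV}. Its generic splitting tower therefore contains a regular extension $M_0/F$ over which $\alpha=e_n(\pi)$, for an anisotropic $n$-fold Pfister form $\pi=\Qf1\perp\pi'$.

Pass successively to the function fields of the forms $\pi'\perp\Qf{e}$, for all nonsquares $e\in F$, and of all $(n+1)$-fold Pfister forms defined over $F$. These extensions are regular. The forms of the first kind have dimension $2^n$ and nontrivial determinant, and those of the second kind have larger dimension. None is similar to a subform of $\pi$, so $\pi$ stays anisotropic by the subform theorem \cite[Section~22]{EKM}. Let $M$ be a maximal odd degree extension of the resulting field. By Springer's theorem on odd degree extensions, $\alpha_M\ne0$. By construction, $I^{n+1}F$ and the groups $H^i(F,\Z/2)$ with $i>n$ vanish over $M$.

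Since $\Gamma$ is a pro-$2$ group, a proper finite extension of $F$ contains $\sqrt e$ for some nonsquare $e$. Over $M(\sqrt e)$ the form $\pi\cong\pi'\perp\Qf e$ is isotropic. This proves (1).

For (2), let $\xi\in H^1(F,H)$ be subordinate. By Proposition~\ref{reduce} we may assume that $H$ is simple and simply connected, and not $\SL_N$ or $\Sp_N$. By Theorem~\ref{Main+} and Remark~\ref{detect}, a cohomology class over $F$ of degree at most $n$ is zero if it vanishes wherever $\xi$ is trivial.

If $H=\Spin_N$, apply this successively to $e_1(\psi),\dots,e_n(\psi)$, where $\psi$ is the Witt class defined by $\xi$. We get $\psi\in I^{n+1}F$, so $\psi_M=0$.

If $H$ is exceptional, it follows that the Rost invariant of $\xi$, which has degree $3$, is zero. For split groups of types $G_2,F_4,E_6,E_7$ this invariant has trivial kernel \cite{Ga1}. For $E_8$, Semenov \cite[Section~8]{Se} attaches to a class $\xi$ with trivial Rost invariant an element $\beta\in H^5(F,\Z/2)$, such that $\beta_L=0$ exactly when $\xi$ is trivial over an odd degree extension of $L$. If $n\ge5$ then $\beta=0$, and if $n\le4$ then $\beta_M=0$. As $M$ has no proper odd degree extensions, $\xi_M$ is trivial.
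\end{proof}

\subsection{One central variable}

\begin{proof}[Proof of Theorem~\ref{centers}]
By assumption, $A_i$ is split by $L(\lambda)$ for every splitting field $L\supseteq E_i$ of $\alpha$. If $E_i\ne F$, this applies to all the field factors of $M\otimes_FE_i$, by Proposition~\ref{fieldM}(1).

It remains to consider a class $\xi\in H^1(F(\lambda),H)$ which is trivial over $L(\lambda)$ whenever $\alpha_L=0$. One such $L$ is the function field of a product of Pfister quadrics, a regular extension of $F$. So $\xi$ comes from $H^\circ$, and as in Proposition~\ref{reduce} we may assume that $H$ is connected reductive. Spread $\xi$ out to a torsor over $\mathbb A^1_F\setminus\Sigma$, where $\Sigma$ is a finite set of closed points containing the origin. We claim that $\xi$ is trivial over the completion of $M(\lambda)$ at every point above $\Sigma$.

Above a nonrational point, the residue field $L$ splits $\alpha$, and the completion contains $L(\lambda)$. At a rational point with uniformizer $t$, represent $\xi$ over $F((t))$ by a homomorphism $\rho\colon\hat\Z\times\Gamma\to H(k)$, and put $S=\rho(\hat\Z)$. Apply Proposition~\ref{residue} to the fields $F_{\Lambda,g}((t))$ with $\omega^g|_\Lambda=0$. It shows that $S$ is toral, and that $\rho|_\Gamma$ defines a subordinate class in $H^1(F,C_H(S))$. By Proposition~\ref{fieldM}(2), this class is trivial over $M$. Hence over $M((t))$ the cocycle $\rho$ is cohomologous to one with values in $S$. As $S$ is toral, the claim follows.

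By patching with trivial torsors at these points \cite[Lemma~4.1.3]{Ha}, we extend $\xi_{M(\lambda)}$ to a torsor over $\mathbb A^1_M$ with trivial fiber at the origin. In characteristic zero, every torsor over the affine line under a connected reductive group is constant \cite{RR}. So $\xi$ is trivial over $M(\lambda)$.
\end{proof}

\begin{rem}
Some restriction on the center is necessary. Function fields of forms of dimension greater than $2^n$ are injective on $H^n$ \cite[Section~4]{OVV}. So the form $\pi$ over $M_0$ splits over the free composite $LM_0$ exactly when $\alpha_L=0$. For $n=3$, this gives an octonion algebra over a function field which does reflect $e_3(\varphi)$. We do not determine the least transcendence degree that is needed. Nor do we treat the variant of the problem in which $A_0$ is only required to be defined over $F$.
\end{rem}

\end{document}
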